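\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{How much of quantum randomness is irreducible?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klein has argued that quantum theory is `predictively incomplete', because it does not predict single events, and `metaphysically complete', because no better theory exists. We make the second claim quantitative. An arbitrary measurement is repeated on one half of $n$ copies of an arbitrary finite-dimensional bipartite pure state. We admit every hidden variable theory, local or not, which reproduces the quantum statistics exactly and respects free choice and no-signalling. We prove that the least entropy such a theory can leave in the outcomes is $n\chi+O(\sqrt{n\log n})$, where $\chi$ is the Holevo information between the outcome and the distant system. For every rank-one measurement $\chi$ is the entropy of entanglement. The remaining part of the Born entropy can be predicted, and we construct a theory which predicts it. For a single copy, no theory guesses the outcome of a rank-one measurement with a probability above the largest Schmidt weight.
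\end{abstract}

\section{Introduction}

The word `irreducible' has a meaning only after one has said which competing theories are admitted. We call the randomness of a measurement irreducible if it persists in every theory which agrees with quantum theory (QT) on average and whose additional variables, if known, would not permit signalling.

Our starting point is a distinction drawn by Klein~\cite{klein}. A theory is \emph{p-complete} if it predicts every observable fact with certainty. It is \emph{m-complete} if no other theory makes more definite predictions. Klein reads the argument of Einstein, Podolsky and Rosen~\cite{epr} as showing that QT is p-incomplete, and Bell's theorem~\cite{bell} as showing that it is m-complete. He notes that the second statement holds only within Bell's class of theories.

Bell's theorem leaves room for a nonlocal theory which predicts more than QT without predicting everything. For maximally entangled states and projective measurements, no-signalling closes this room~\cite{bkp,cr08}. Colbeck and Renner~\cite{cr11} extended the conclusion to all states by means of a further assumption about the measurement process. Without such an assumption, better predictions are possible for partially entangled qubits~\cite{epr2,gr}. Thus m-completeness is a matter of degree.

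We determine this degree for all finite-dimensional bipartite pure states and all local measurements, in the limit of many repetitions. Section~\ref{sec:basis} contains the definitions and the two theorems. Section~\ref{sec:converse} shows what no theory can predict, and Section~\ref{sec:direct} constructs a theory which predicts all the rest. We then return to Klein's distinction and compare the result with earlier work.

\section{The conceptual basis of a measure of completeness}
\label{sec:basis}

Alice and Bob share the state
\[
\psi=\sum_{i=1}^d\sqrt{\lambda_i}\;e_i\otimes e_i\in\mathbb C^d\otimes\mathbb C^d,
\qquad \lambda_1\ge\dots\ge\lambda_d>0 ,
\]
with reduced density matrix $\rho=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$. A measurement is a POVM with finitely many outcomes and nonzero effects. If Alice measures $M=(M_a)$ and Bob measures $N=(N_b)$, QT predicts
\begin{equation}\label{eq:born}
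P(a,b|M,N)=\tr\big(\rho^{1/2}M_a^{T}\rho^{1/2}N_b\big)=p(a)\tr(\rho_aN_b).
\end{equation}
Here $p(a)=\tr\rho M_a$, and $\rho_a=\rho^{1/2}M_a^T\rho^{1/2}/p(a)$ is Bob's state given the outcome $a$. Logarithms are natural, and $H$ and $S$ denote the Shannon and von Neumann entropies. The Holevo information of the ensemble $\{p(a),\rho_a\}$ is
\[
\chi=S(\rho)-\bar S,\qquad \bar S=\sum_a p(a)S(\rho_a).
\]

An \emph{extension} of QT for $\psi$ consists of a hidden variable $\Lambda$ with values $\omega$, and of probability distributions $P_\omega(a,b|M,N)$, measurable in $\omega$, for all pairs of measurements. We write $\E$ for the average over $\omega$ and impose three conditions.
\begin{itemize}
\item Free choice: the distribution of $\Lambda$ does not depend on $M$ or $N$.
\item Agreement with QT: $\E\,P_\omega(a,b|M,N)=P(a,b|M,N)$ for all $M$ and $N$.
\item No-signalling (parameter independence): for each $\omega$, Alice's marginal $f_\omega(a|M)$ does not depend on $N$, and Bob's marginal does not depend on $M$.
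\end{itemize}
Bell's local theories are the special case in which $P_\omega$ factorizes. We assume neither continuity in the settings, nor noncontextuality, nor any relation between the hidden variables of different quantum states.

The predictive power of an extension can be measured in two ways. One is the entropy $H(A|\Lambda)=\E\,H(f_\omega(\cdot|M))$ which remains in Alice's outcome $A$. The other uses a \emph{list}, that is, a set $\mathcal L_\omega$ of outcomes depending measurably on $\omega$. The list \emph{succeeds} with probability $\E f_\omega(\mathcal L_\omega|M)$. Our first result concerns a single copy.

\begin{theorem}\label{thm:single}
Suppose that all effects of $M$ have rank at most $r$. In every extension, a list of at most $K$ outcomes succeeds with probability at most $\lambda_1+\dots+\lambda_{\min(Kr,d)}$.
\end{theorem}

In particular, the outcome of a rank-one measurement cannot be guessed with probability greater than $\lambda_1$. For rank-one measurements the bound is attained for every $K$ by QT itself, with $M$ the Schmidt basis.

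Now let Alice apply $M$ to each of $n$ copies. Define
\[
H_n=\inf H(A_1,\dots,A_n|\Lambda),
\]
where the infimum is over all extensions for $\psi^{\otimes n}$. Such an extension must account for every measurement on Alice's $n$ systems and on Bob's $n$ systems, including collective ones. QT itself leaves the entropy $nH(p)$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\psi$ and $M$ there are constants $c,C>0$ such that, for all $n\ge2$,
\begin{equation}\label{eq:main}
n\chi-C\sqrt n\;\le\;H_n\;\le\;n\chi+C\sqrt{n\log n}.
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] In every extension and for every $z>0$, a list of at most $e^{n\chi-z}$ outcome sequences succeeds with probability at most $e^{-z/3}+4e^{-cz^2/n}$.
\item[(ii)] There is an extension, with finitely many values of $\Lambda$, in which a list of at most $e^{n\chi+C\sqrt{n\log n}}$ outcome sequences succeeds with probability at least $1-4/n$.
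\end{enumerate}
\end{theorem}

We shall use Hoeffding's inequality~\cite{hoeffding} several times. If $n$ independent random variables take values in a fixed bounded interval, their sum exceeds its mean by more than $z$ with probability at most $e^{-c'z^2/n}$. The same holds for deviations below the mean. The constant $c'>0$ depends only on the interval, which in our applications depends only on $\psi$ and $M$.

\section{What no extension can predict}
\label{sec:converse}

Fix an extension. Let $\Pi_V$ denote the projector onto a subspace $V\subset\mathbb C^d$. Let $x_\omega(V)$ be the probability of `yes' when Alice measures $(\Pi_V^T,1-\Pi_V^T)$. Let $y_\omega(V)$ be the probability of `yes' when Bob measures $(\Pi_V,1-\Pi_V)$. No-signalling makes both numbers well defined.

The next lemma compares all subspaces of a given dimension with a single one. Its proof combines subspace versions of Hardy's ladder~\cite{ladder} and of the chained Bell argument~\cite{bc,bkp}.

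\begin{lemma}\label{lem:ladder}
Let $0\le k<k+r\le d$, and put
\[
Z=\operatorname{span}(e_{k+1},\dots,e_d),\qquad U=\operatorname{span}(e_{k+1},\dots,e_{k+r}).
\]
For every $r$-dimensional subspace $W\subset Z$ we have $y_\omega(W)\le x_\omega(U)$ almost surely. Furthermore $\E\,x_\omega(U)=\lambda_{k+1}+\dots+\lambda_{k+r}$.
\end{lemma}

\begin{proof}
The last statement is the Born rule. For subspaces $V,V'$ define the cost
\[
D(V,V')=\tr\big(\rho^{1/2}\Pi_V\rho^{1/2}(1-\Pi_{V'})\big)
=\big\|(1-\Pi_{V'})\rho^{1/2}\Pi_V\big\|_{\rm HS}^2 .
\]
It is continuous in the two projectors and vanishes if $V'=\rho^{1/2}V$.

The difference $x_\omega(V)-y_\omega(V')$ is at most the $P_\omega$-probability that Alice finds `yes' and Bob finds `no'. By~\eqref{eq:born}, this probability has mean $D(V,V')$. The same holds with the parties exchanged, so
\[
\E\big(x_\omega(V)-y_\omega(V')\big)_+\le D(V,V'),\qquad
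\E\big(y_\omega(V)-x_\omega(V')\big)_+\le D(V,V').
\]
For a chain $W=W_0,W_1,\dots,W_m=U$ with $m$ odd, we alternate these inequalities and obtain
\[
\E\big(y_\omega(W)-x_\omega(U)\big)_+\le\sum_{i=0}^{m-1}D(W_i,W_{i+1}).
\]
The parity of $m$ is no restriction, because $D(U,U)=0$. It remains to find chains from $W$ to $U$ of arbitrarily small total cost. We do so in three stages.

First, the graphs $\{v+Xv:v\in U\}$ of linear maps $X:U\to Z\cap U^\perp$ are dense among the $r$-dimensional subspaces of $Z$. Choosing one close to $\rho^{1/2}W$, we pass from $W$ to a graph at arbitrarily small cost.

Second, $\rho^{1/2}$ maps the graph of $X$ to the graph of the matrix with entries $(\lambda_j/\lambda_i)^{1/2}X_{ji}$, where $k<i\le k+r<j$. This step costs nothing. Since $\lambda_j\le\lambda_i$, its iterates converge to a matrix $X^\infty$ whose entries vanish unless $\lambda_j=\lambda_i$. The graphs $V_s$ of $sX^\infty$, $0\le s\le1$, are therefore invariant under $\rho$. In particular $D(V_1,V_1)=0$. After sufficiently many free steps we can thus pass to $V_1$ at arbitrarily small cost.

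Third, $\Pi_{V_s}$ commutes with $\rho$ and depends smoothly on $s$. Hence, for some constant $L$,
\[
D(V_s,V_t)=\big\|(1-\Pi_{V_t})\Pi_{V_s}\rho^{1/2}\big\|_{\rm HS}^2
\le\|\Pi_{V_s}-\Pi_{V_t}\|^2\le L(s-t)^2 .
\]
Going from $V_1$ to $V_0=U$ in $m'$ equal steps costs at most $L/m'$, which is arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
For each set $\mathcal L$ of at most $K$ outcomes, choose a subspace $W_{\mathcal L}$ of dimension $\min(Kr,d)$ containing the supports of all $\rho_a$ with $a\in\mathcal L$. According to QT, it never happens that Alice's outcome lies in $\mathcal L$ while Bob answers `no' for $W_{\mathcal L}$. By Lemma~\ref{lem:ladder} with $k=0$ and this dimension,
\[
f_\omega(\mathcal L|M)\le y_\omega(W_{\mathcal L})\le x_\omega(U)
\]
almost surely. There are finitely many sets $\mathcal L$, so this holds for all of them simultaneously. Now put $\mathcal L=\mathcal L_\omega$ and average.
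\end{proof}

For effects of higher rank we need a version which ignores atypical eigenvalues. We write $\{\rho>\tau\}$, and so on, for spectral projectors.

\begin{lemma}\label{lem:list}
For $\tau,\sigma>0$ put
\[
\varepsilon_1=\tr\rho\{\rho>\tau\},\qquad
\varepsilon_2=\sum_a p(a)\tr\rho_a\{\rho_a<\sigma\}.
\]
In every extension, a list of at most $K$ outcomes succeeds with probability at most $K\tau/\sigma+2\varepsilon_1+2\varepsilon_2$.
\end{lemma}

\begin{proof}
Let $\Pi=\{\rho\le\tau\}$, with range $Z$, and let $\Pi_a=\{\rho_a\ge\sigma\}$, which has rank at most $1/\sigma$. Put $r=\min(\lfloor1/\sigma\rfloor,\dim Z)$. If $r=0$, then $\varepsilon_1$ or $\varepsilon_2$ equals $1$ and there is nothing to prove.

Otherwise choose an $r$-dimensional subspace $W_a\subset Z$ containing the range of $\Pi\Pi_a$. Every vector $\phi$ satisfies
\[
\|(1-\Pi_{W_a})\phi\|\le\|\phi-\Pi\Pi_a\phi\|\le\|(1-\Pi)\phi\|+\|(1-\Pi_a)\phi\|.
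\]
Squaring, and summing over the spectral decompositions of the $\rho_a$, gives
\[
\sum_a p(a)\tr\rho_a(1-\Pi_{W_a})\le2\varepsilon_1+2\varepsilon_2 .
\]
Let $\delta_\omega(a)$ be the $P_\omega$-probability that Alice obtains $a$ and Bob answers `no' for $W_a$. The left side of the last inequality is $\E\sum_a\delta_\omega(a)$. By Lemma~\ref{lem:ladder}, almost surely for all $a$,
\[
f_\omega(a|M)\le y_\omega(W_a)+\delta_\omega(a)\le x_\omega(U)+\delta_\omega(a).
\]
Sum over the list, average, and use $\E\,x_\omega(U)\le r\tau\le\tau/\sigma$.
\end{proof}

\begin{proof}[Proof of (i) and of the lower bound in~\eqref{eq:main}]
Apply Lemma~\ref{lem:list} to $\psi^{\otimes n}$ and $M^{\otimes n}$, with
\[
\tau=e^{-nS(\rho)+z/3},\qquad \sigma=e^{-n\bar S-z/3}.
\]
Draw an eigenvector of $\rho^{\otimes n}$ with probability equal to its eigenvalue. The negative logarithm of that eigenvalue is a sum of $n$ independent bounded variables of mean $S(\rho)$. If we first draw $a_1,\dots,a_n$ independently from $p$ and do the same with $\rho_{a_1}\otimes\dots\otimes\rho_{a_n}$, the mean is $\bar S$. Hoeffding's inequality gives $\varepsilon_1,\varepsilon_2\le e^{-cz^2/n}$. For $K\le e^{n\chi-z}$ we have $K\tau/\sigma\le e^{-z/3}$. This proves (i).

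Let $I=-\log f_\Lambda(A_1,\dots,A_n|M^{\otimes n})$, whose mean is $H(A_1,\dots,A_n|\Lambda)$. For each $\omega$, at most $e^{n\chi-z}$ sequences have probability at least $e^{-n\chi+z}$. So (i) bounds $\Pr(I\le n\chi-z)$, and
\[
n\chi-H(A_1,\dots,A_n|\Lambda)\le\int_0^\infty\big(e^{-z/3}+4e^{-cz^2/n}\big)\,dz=3+2\sqrt{\pi n/c}.\qedhere
\]
\end{proof}

\section{What an extension can predict}
\label{sec:direct}

In this section $\{p(a),\rho_a\}$ is any finite ensemble with all $p(a)>0$, and $\rho$ is its average. The Hilbert space is restricted to the support of $\rho$. For a measurement $N$ of Bob we write
\[
P(b|a)=\tr\rho_aN_b,\qquad P(a,b)=p(a)P(b|a),\qquad g(b)=\tr\rho N_b .
\]
A \emph{splitting} of the ensemble is a random variable $\Lambda$ with finitely many values $\omega$, together with distributions $f_\omega(a)$, having the following property. For every $N$ there are joint distributions $P_\omega(a,b)$ with marginals $f_\omega$ and $g$ such that $\E P_\omega=P$. Neither the law of $\Lambda$ nor $f_\omega$ may depend on $N$.

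A splitting of the ensemble of one of Alice's measurements gives an extension. We use $P_\omega$ when she chooses that measurement, and the Born probabilities when she chooses any other. Bob's marginal is always $g$, so no-signalling holds in both directions. We now construct a splitting in four steps.

\begin{itemize}
\item An expansion inequality
\end{itemize}
Call an ensemble \emph{connected} if its labels cannot be divided into two nonempty classes with $\rho_a\rho_{a'}=0$ whenever $a$ and $a'$ lie in different classes.

We use the general hypercontractivity theorem~\cite[Chapter~10]{odonnell}. Consider a product of finite probability spaces, in each of which every point has probability at least $p_*$. Let $T_\mu$ be the tensor product of the operators $v\mapsto\mu v+(1-\mu)\operatorname{mean}(v)$ on the factors. For $\ell>2$ and $1/\ell+1/\ell'=1$, the theorem states that
\begin{equation}\label{eq:hyper}
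\|T_\mu v\|_2\le\|v\|_{\ell'}\qquad\text{if}\qquad
0\le\mu\le(\ell-1)^{-1/2}p_*^{\,1/2-1/\ell}.
\end{equation}
The link between connectedness and such inequalities goes back, for classical channels, to Ahlswede and G\'acs~\cite{ag}.

\begin{lemma}\label{lem:expand}
Given finitely many connected ensembles, there is $\theta\in(0,1)$ such that every tensor product of them, with any number of factors and with repetitions allowed, satisfies
\begin{equation}\label{eq:expand}
\sum_a p(a)(\tr\rho_aG)^2\le(\tr\rho G)^{1+\theta}\qquad\text{for all operators }0\le G\le1 .
\end{equation}
\end{lemma}

\begin{proof}
For any ensemble, the operators $F_a=p(a)\rho^{-1/2}\rho_a\rho^{-1/2}$ are positive and sum to $1$. On Hermitian operators we use the inner product $\langle X,Y\rangle_\rho=\tr(\rho^{1/2}X\rho^{1/2}Y)$. The Gram matrix $Q(a,a')=\langle F_a,F_{a'}\rangle_\rho$ is positive semidefinite, has nonnegative entries, and has row sums $p(a)$. Hence $T(a,a')=Q(a,a')/p(a)$ is a Markov operator which is self-adjoint and positive semidefinite on $L^2(p)$. For a product ensemble, $T$ is the tensor product of the operators of the factors.

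If the ensemble is connected, $T$ is irreducible. Indeed, suppose that $Q$ vanishes between a nonempty proper set $\mathcal S$ of labels and its complement, and put $F=\sum_{a\in\mathcal S}F_a$. Then $\langle F,1-F\rangle_\rho=0$, which implies $F\rho^{1/2}(1-F)=0$. Thus $F\rho^{1/2}=F\rho^{1/2}F$ is Hermitian, so $F$ commutes with $\rho$, and $F(1-F)=0$. It follows that $\sum_{a\in\mathcal S}p(a)\rho_a=\rho F$ and $\sum_{a\notin\mathcal S}p(a)\rho_a=\rho(1-F)$ have orthogonal supports. This contradicts connectedness.

Consequently there is $\mu\in(0,1)$ such that, for each of the given ensembles, the eigenvalues of $T$ on functions of mean zero lie in $[0,\mu^2]$. In other words, $0\le T\le T_{\mu}^2$ as quadratic forms. This ordering is preserved by tensor products. Choose $\ell>2$ so close to $2$ that~\eqref{eq:hyper} applies. The choice does not depend on the number of factors.

For a product ensemble put $h(a)=\tr\rho_aG$, $t=\tr\rho G$ and $Y=\sum_a h(a)F_a$. Then $0\le h\le1$, and $h$ has mean $t$. Therefore
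\[
\langle Y,Y\rangle_\rho=\langle h,Th\rangle_{L^2(p)}\le\|T_\mu h\|_2^2\le\|h\|_{\ell'}^2\le t^{2/\ell'} .
\]
Also $\langle G,G\rangle_\rho\le\langle G,1\rangle_\rho=t$. By the Cauchy--Schwarz inequality,
\[
\sum_a p(a)h(a)^2=\langle Y,G\rangle_\rho\le t^{1/\ell'+1/2}.
\]
This is~\eqref{eq:expand} with $\theta=1/\ell'-1/2$.
\end{proof}

\begin{itemize}
\item An approximate compression
\end{itemize}
The next step is the sampling argument behind Winter's measurement compression theorem~\cite{winter,aw}. We include it to have exactly the form we need.

It rests on the matrix Chernoff bound~\cite{tropp}. Let $X_i$ be independent random matrices of size $d'$ with $0\le X_i\le L$, and suppose that the mean of $\sum_iX_i$ is at most $m$ times the identity. Then, for $0<\eta\le1$,
\[
\Pr\Big(\big\|\textstyle\sum_iX_i\big\|\ge(1+\eta)m\Big)\le d'\,e^{-\eta^2m/(3L)} .
\]

\begin{lemma}\label{lem:sample}
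Let $d'$ be the rank of $\rho$, let $0<\eta\le1/5$, and suppose that $\tau,\sigma>0$ satisfy
\[
\varepsilon:=\tr\rho\{\rho<\tau\}+\sum_a p(a)\tr\rho_a\{\rho_a>\sigma\}\le\eta^4/9 .
\]
Put $K=\lceil3(\sigma/\tau)\eta^{-2}\log(d'/\eta)\rceil$. There are operators $\tilde\rho_a\ge0$ and a random probability distribution $u_\omega(a)$, with finitely many values of $\omega$ and each supported on at most $K$ labels, such that
\begin{enumerate}
\item[(a)] $\|\tilde\rho_a-\rho_a\|_1\le\eta$ whenever $u_\omega(a)>0$;
\item[(b)] $\sum_a u_\omega(a)\tilde\rho_a\le(1+3\eta)\rho$ for every $\omega$;
\item[(c)] $\E\,u_\omega(a)\le(1+3\eta)p(a)$ for every $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Pi=\{\rho\ge\tau\}$, $\Pi_a=\{\rho_a\le\sigma\}$ and $\tilde\rho_a=\Pi\Pi_a\rho_a\Pi_a\Pi$. Then
\[
\tilde\rho_a\le\sigma\Pi\le(\sigma/\tau)\rho,\qquad \sum_a p(a)\tilde\rho_a\le\Pi\rho\Pi\le\rho .
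\]
The gentle measurement inequality $\|\rho_a-\Pi\rho_a\Pi\|_1\le2\sqrt{\tr\rho_a(1-\Pi)}$ and the triangle inequality give
\[
\|\tilde\rho_a-\rho_a\|_1\le2\sqrt{\tr\rho_a(1-\Pi)}+\tr\rho_a(1-\Pi_a).
\]
The $p$-mean of the right side is at most $2\sqrt\varepsilon+\varepsilon\le\eta^2$. So the labels with $\|\tilde\rho_a-\rho_a\|_1\le\eta$ have total probability at least $1-\eta$. Let $p'$ be $p$ conditioned on these labels, so that $p'\le p/(1-\eta)$.

Draw $a_1,\dots,a_K$ independently from $p'$. Apply the Chernoff bound to $X_i=\rho^{-1/2}\tilde\rho_{a_i}\rho^{-1/2}$, with $L=\sigma/\tau$ and $m=K/(1-\eta)$. With probability at least $1-\eta$,
\[
\frac1K\sum_i\tilde\rho_{a_i}\le\frac{1+\eta}{1-\eta}\,\rho\le(1+3\eta)\rho .
\]
Let $\omega$ be the sample conditioned on this event, and let $u_\omega$ be its empirical distribution. Then (a) and (b) hold, and $\E\,u_\omega\le p/(1-\eta)^2\le(1+3\eta)p$.
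\end{proof}

\begin{itemize}
\item From approximate to exact agreement
\end{itemize}
The distributions $u_\omega$ do not yet define a splitting. Conditioning on $\omega$ changes Bob's statistics slightly, and even a slight change would allow Alice to signal. The following lemma is the central step. It removes the error completely, for all of Bob's measurements, by mixing a small multiple of $p$ into $u_\omega$.

\begin{lemma}\label{lem:exact}
Suppose that the ensemble satisfies~\eqref{eq:expand} with $\theta\in(0,1)$. Let $0<\beta\le1/2$, and put
\[
\gamma=\theta\beta^{1+4/\theta},\qquad \eta=\gamma/5 .
\]
If $u_\omega$ and $\tilde\rho_a$ satisfy (a)--(c), and each $u_\omega$ is supported on at most $K$ labels, then there is a splitting in which a list of at most $K$ labels succeeds with probability at least $1-3\beta$.
\end{lemma}

\begin{proof}
Put $f_\omega=(1-\beta)u_\omega+\beta p$. Fix a measurement $N$ and discard the outcomes with $g(b)=0$. We shall construct joint distributions $P_\omega$ with marginals $f_\omega$ and $g$ such that
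\begin{equation}\label{eq:dominate}
\E P_\omega\le(1+2\beta)P .
\end{equation}

\emph{The sampled part.} For labels $a$ in the support of some $u_\omega$, let $m(b|a)$ be the probability distribution proportional to $\min(\tr\rho_aN_b,\tr\tilde\rho_aN_b)$. By (a), the normalizing sum is at least $1-\eta$. Define
\[
\pi_\omega(a,b)=(1-\beta)u_\omega(a)\,m(b|a).
\]
Its row sums are $(1-\beta)u_\omega(a)$. Since $(1+3\eta)/(1-\eta)\le1+\gamma$, properties (b) and (c) give
\[
\sum_a\pi_\omega(a,b)\le(1-\beta+\gamma)g(b),\qquad
\E\,\pi_\omega\le(1-\beta+\gamma)P .
\]
Note that $\gamma\le\beta/2$. The unfilled part of Bob's marginal, $s_\omega(b)=g(b)-\sum_a\pi_\omega(a,b)$, therefore satisfies
\begin{equation}\label{eq:deficit}
\tfrac12\beta\,g\le(\beta-\gamma)g\le s_\omega\le g,\qquad \sum_b s_\omega(b)=\beta .
\end{equation}
The remainder $R=P-\E\,\pi_\omega$ satisfies $0\le R\le P$, and its column sums are $\bar s(b)=\E\,s_\omega(b)$.

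\emph{Capacities for the rest.} Define
\[
\kappa_\omega(a,b)=\frac{s_\omega(b)}{\bar s(b)}\,R(a,b)+2\beta P(a,b).
\]
From~\eqref{eq:deficit} and $\beta\le1/2$ we obtain
\begin{equation}\label{eq:cap}
\E\,\kappa_\omega=R+2\beta P,\qquad
\sum_a\kappa_\omega(a,b)=s_\omega(b)+2\beta g(b),\qquad
2\beta P\le\kappa_\omega\le\frac{5}{2\beta}P .
\end{equation}
We claim that there is a matrix $\pi'_\omega$ with $0\le\pi'_\omega\le\kappa_\omega$, row sums $\beta p(a)$ and column sums $s_\omega(b)$.

Consider the network with an arc of capacity $\beta p(a)$ from the source to each $a$, an arc of capacity $\kappa_\omega(a,b)$ from $a$ to $b$, and an arc of capacity $s_\omega(b)$ from each $b$ to the sink. We need a flow of value $\beta$. By the max-flow min-cut theorem~\cite{ff}, it exists if, for every set $\mathcal B$ of Bob's outcomes,
\begin{equation}\label{eq:cut}
\Phi(\mathcal B):=\sum_a\min\big(\beta p(a),\,\kappa_\omega(a,\mathcal B)\big)\ \ge\ s_\omega(\mathcal B).
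\end{equation}
Here a set in an argument means summation over that set. Put $G=\sum_{b\in\mathcal B}N_b$, $h(a)=\tr\rho_aG$ and $t=\tr\rho G$, so that $P(a,\mathcal B)=p(a)h(a)$.

\emph{Case $t\le\beta^{4/\theta}$.} For $x>0$ and $y\ge0$ we have $\min(x,y)\ge y-y^2/(4x)$. Using~\eqref{eq:cap} and then~\eqref{eq:expand},
\begin{align*}
\Phi(\mathcal B)&\ge s_\omega(\mathcal B)+2\beta t-\frac{25}{16\beta^3}\sum_a p(a)h(a)^2\\
&\ge s_\omega(\mathcal B)+t\Big(2\beta-\frac{25\,t^\theta}{16\beta^3}\Big)\ \ge\ s_\omega(\mathcal B).
\end{align*}

\emph{Case $t>\beta^{4/\theta}$.} We use $\kappa_\omega\ge2\beta P$, the inequality $\min(1,2h)\ge1-(1-h)^2$, and~\eqref{eq:expand} for the operator $1-G$. They give
\[
\Phi(\mathcal B)\ge\beta\sum_a p(a)\min\big(1,2h(a)\big)\ge\beta-\beta(1-t)^{1+\theta}.
\]
In this case $\beta(1-t)^\theta\le\beta(1-\theta t)\le\beta-\gamma$. By~\eqref{eq:deficit},
\[
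\Phi(\mathcal B)\ge\beta-(\beta-\gamma)(1-t)\ge\beta-s_\omega(\mathcal B^c)=s_\omega(\mathcal B).
\]

This proves~\eqref{eq:cut} and the claim. The distribution $P_\omega=\pi_\omega+\pi'_\omega$ has marginals $f_\omega$ and $g$. Its mean is at most $(P-R)+(R+2\beta P)$, which is~\eqref{eq:dominate}.

\emph{Completion.} Divide the probabilities of all values $\omega$ by $1+2\beta$. Add one new value $*$, with probability $2\beta/(1+2\beta)$ and
\[
P_*=\frac{(1+2\beta)P-\E P_\omega}{2\beta},
\]
where $\E$ still refers to the original probabilities. By~\eqref{eq:dominate}, $P_*$ is a probability distribution. Its marginal for Bob is $g$. Its marginal for Alice is $((1+2\beta)p-\E f_\omega)/(2\beta)$, which does not depend on $N$. The new average is exactly $P$, so we have a splitting.

Take the support of $u_\omega$ as the list for $\omega$, and the empty list for $*$. This succeeds with probability at least $(1-\beta)/(1+2\beta)\ge1-3\beta$.
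\end{proof}

\begin{itemize}
\item Many copies
\end{itemize}
\begin{proof}[Proof of (ii) and of the upper bound in~\eqref{eq:main}]
Let $\mathcal A$ be the set of outcomes of $M$. Join two outcomes if $\rho_a\rho_{a'}\ne0$, and label the connected components of this graph by $j$. Component $j$ has a probability $w(j)$. After normalization it is a connected ensemble, with average state $\rho^{(j)}$, mean entropy $\bar S_j$ and Holevo information $\chi_j=S(\rho^{(j)})-\bar S_j$. The states $\rho^{(j)}$ have mutually orthogonal supports, so
\begin{equation}\label{eq:blocks}
\chi=H(w)+\sum_j w(j)\chi_j .
\end{equation}

Condition on the sequence $\mathbf j=(j_1,\dots,j_n)$ of components, which has probability $w(\mathbf j)=\prod_k w(j_k)$. The conditional ensemble is a product of connected ensembles. By Lemma~\ref{lem:expand} it satisfies~\eqref{eq:expand}, with a $\theta$ which depends neither on $n$ nor on $\mathbf j$. Choose
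\[
\beta=\frac1n,\qquad \eta=\frac\theta5\,n^{-1-4/\theta},\qquad z=C_1\sqrt{n\log n},
\]
and apply Lemma~\ref{lem:sample} with
\[
\tau=\exp\Big(-\sum_kS(\rho^{(j_k)})-z\Big),\qquad
\sigma=\exp\Big(-\sum_k\bar S_{j_k}+z\Big).
\]
As in Section~\ref{sec:converse}, Hoeffding's inequality gives $\varepsilon\le2e^{-c'z^2/n}$. This is at most $\eta^4/9$ for all $n\ge2$ and all $\mathbf j$, provided that $C_1$ is large enough. Since $d'\le d^n$, the sample size $K_{\mathbf j}$ satisfies
\begin{equation}\label{eq:size}
\log K_{\mathbf j}\le\sum_k\chi_{j_k}+C_2\sqrt{n\log n},
\end{equation}
where $C_2$ depends only on $\psi$ and $M$. Lemma~\ref{lem:exact} now gives a splitting $\Lambda_{\mathbf j}$ of the conditional ensemble, with a list of at most $K_{\mathbf j}$ sequences which fails with probability at most $3/n$.

Let $\Lambda$ be the collection of all $\Lambda_{\mathbf j}$, chosen independently. Given $\Lambda$ and Bob's measurement, draw $\mathbf j$ from $w$. Then draw the outcomes from the joint distribution supplied by $\Lambda_{\mathbf j}$, for Bob's measurement compressed to the support of $\bigotimes_k\rho^{(j_k)}$. Averaging over $\mathbf j$ shows that Bob's marginal is the Born distribution for every value of $\Lambda$. Alice's marginal does not depend on his measurement, and the average over $\Lambda$ is the quantum prediction. We have thus split the full $n$-copy ensemble and obtained an extension.

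The sequence $\mathbf j$ is a function of Alice's outcomes and is independent of $\Lambda$. To specify her outcomes, it suffices to give $\mathbf j$, to say whether they lie in the corresponding list, and to give their position in that list or in $\mathcal A^n$. Hence
\[
H(A_1,\dots,A_n|\Lambda)\le nH(w)+\log2+\sum_{\mathbf j}w(\mathbf j)\log K_{\mathbf j}+\frac3n\log|\mathcal A|^n .
\]
Together with~\eqref{eq:blocks} and~\eqref{eq:size}, this proves the upper bound in~\eqref{eq:main}.

For (ii), take the union of the lists belonging to those $\mathbf j$ for which
\[
\sum_k\big(\chi_{j_k}-\log w(j_k)\big)\le n\chi+z .
\]
By~\eqref{eq:blocks} and Hoeffding's inequality, the other $\mathbf j$ have total probability at most $1/n$ if $C_1$ is large enough. For each retained $\mathbf j$, \eqref{eq:size} gives
\[
K_{\mathbf j}\le w(\mathbf j)\,e^{n\chi+(C_1+C_2)\sqrt{n\log n}} .
\]
Summing over $\mathbf j$ bounds the size of the union. It fails with probability at most $4/n$.
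\end{proof}

The extension need not be tailored to one measurement. Bob's marginals are never altered, so we may take an independent hidden variable for each $M$. The resulting single extension attains the upper bound in~\eqref{eq:main} for all $M$ at once, with constants depending on $M$.

\section{The two meanings of `completeness' reconsidered}

Theorem~\ref{thm:main} divides the Born entropy per copy into two parts:
\[
H(p)=\underbrace{\chi}_{\text{no extension predicts it}}
+\underbrace{H(p)-\chi}_{\text{some extension predicts it}} .
\]
Let us call QT \emph{asymptotically m-complete} for $(\psi,M)$ if $H_n/n\to H(p)$.

\begin{corollary}\label{cor}
For every $\psi$ and $M$ the following statements hold.
\begin{enumerate}
\item $\lim H_n/n>0$, unless every effect of $M$ is a multiple of the identity.
\item QT is asymptotically m-complete for $(\psi,M)$ if and only if the effects of $M$ are projectors commuting with $\rho$. This holds for all projective measurements if and only if $\psi$ is maximally entangled.
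\item If all effects have rank one, then $\lim H_n/n=S(\rho)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} the limit is $\chi$. Strict concavity of $S$ shows that $\chi=0$ exactly when all $\rho_a$ equal $\rho$, that is, when $M_a=p(a)1$.

Next, $\chi\le H(p)$, with equality exactly when the $\rho_a$ have mutually orthogonal supports~\cite[Theorem~11.10]{nc}. In that case their support projectors $\Pi_a$ sum to $1$ and satisfy $p(a)\rho_a=\rho\Pi_a=\Pi_a\rho$, whence $M_a^T=\Pi_a$. Conversely, projectors commuting with $\rho$ give orthogonal supports. Only $\rho=1/d$ commutes with all projectors.

Finally, rank-one effects give pure states $\rho_a$, so $\bar S=0$.
\end{proof}

The first statement strengthens Klein's p-incompleteness. For an entangled state, every extension is p-incomplete too, and by a fixed amount of entropy per copy. The second statement marks the exact range of asymptotic m-completeness in our class of theories. It holds when Bob's system carries a perfect record of Alice's outcome, and fails otherwise. By the third statement, the irreducible randomness of a rank-one measurement is a property of the state alone. For a measurement in an orthonormal basis, the predictable part $H(p)-S(\rho)$ is the relative entropy of coherence~\cite{bcp} of $\rho$ in that basis.

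As an example, take two qubits with $\lambda_1=0.9$, so that $S(\rho)$ is about $0.47$ bit. If Alice measures $\sigma_x$, QT assigns one full bit of entropy to each outcome. Over many copies, about $0.53$ bit per outcome can be predicted by an extension, and no more. If she measures $\sigma_z$, the Born entropy is $0.47$ bit, and asymptotically none of it can be predicted.

\section{More recent developments}

The closest earlier results concern the completeness of QT under no-signalling. Barrett, Kent and Pironio~\cite{bkp} and Colbeck and Renner~\cite{cr08} showed that local projective measurements on maximally entangled states admit no better predictions. For a measurement in a basis, this is the case $\lambda_i=1/d$, $K=r=1$ of Theorem~\ref{thm:single}. Combining their argument with entanglement concentration~\cite{bbps} suggests the rate $S(\rho)$ for the Schmidt basis. It does not determine what happens for a measurement which fails to commute with $\rho$.

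The later theorem of Colbeck and Renner~\cite{cr11} asserts completeness for all measurements. It treats a measurement as a unitary process and applies the hidden variable theory to an enlarged system containing a record of the outcome. The assumptions needed for this step are examined in~\cite{landsman,leegwater,hermens}; see~\cite{dsg} for a recent review. Our result does not contradict that theorem. An extension in our sense describes only the two given systems, and Corollary~\ref{cor} shows how much completeness follows in that case. Once a record is included in Bob's system, $\chi$ becomes $H(p)$.

For partially entangled states, Ghirardi and Romano~\cite{gr} gave two-qubit models with better predictions, and an upper bound on their deviation from QT. Another line of work, begun in~\cite{epr2}, asks for the largest weight of a local component. For two qubits and projective measurements this weight is $\lambda_1-\lambda_2$~\cite{scarani,pbg}, with the upper bound obtained from a chain of measurements. Renner, Lobo, Konderak, Augusiak and Ac\'in~\cite{rlkaa} recently proved that it vanishes for sufficiently many copies of any entangled pure state. This excludes a deterministic component. Theorem~\ref{thm:main} gives the exact rate of the entropy which must remain, and shows that the rest is predictable even though no local component exists.

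The rate cannot be read off from a single copy. In our example, the local component of weight $0.8$ leaves at most $0.2$ bit of entropy if only projective measurements on one pair have to be reproduced. Collective measurements raise the minimum to about $0.47$ bit per pair.

The quantity $\chi$ is also the rate in Winter's measurement compression theorem~\cite{winter}, which approximates $M^{\otimes n}$ by a mixture of POVMs with $e^{n\chi+o(n)}$ outcomes each. Such a mixture cannot be an exact, nontrivial decomposition of a projective measurement, because projective measurements are extreme points of the set of POVMs. Theorem~\ref{thm:main} adds two facts. General no-signalling correlations achieve Winter's rate with exact agreement, and they cannot achieve a lower one. For one fixed measurement of Bob, an exact statement of this type is the classical strong functional representation lemma of Li and El Gamal~\cite{leg}. The difficulty in Lemma~\ref{lem:exact} is that the same predictions $f_\omega$ must serve for all of his measurements. To our knowledge, the rate~\eqref{eq:main} has not been determined before.

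\section{Conclusion}

Among the theories which respect free choice and no-signalling, the irreducible randomness of a repeated local measurement on a pure state is the Holevo information $\chi$ per copy. For rank-one measurements it is the entropy of entanglement. QT is m-complete with respect to this part of its randomness, and m-incomplete with respect to the remainder $H(p)-\chi$. No extension restores the prediction of individual events for an entangled state.

The result has definite limits. It says nothing about theories, such as Bohmian mechanics, which violate parameter independence. The extension of Section~\ref{sec:direct} is a consistent assignment of probabilities for a given state, and we do not propose it as a dynamical theory. Our lower bounds in Theorem~\ref{thm:single} and Lemma~\ref{lem:list} apply to arbitrary collective measurements, but the matching construction is proved only for repeated ones. The collective case, mixed states, and the joint prediction of both parties' outcomes are not settled here.

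\begin{thebibliography}{99}
\bibitem{klein} U.~Klein, Is the individuality interpretation of quantum theory wrong?, arXiv preprint (July 2012).
\bibitem{epr} A.~Einstein, B.~Podolsky and N.~Rosen, Phys. Rev. \textbf{47}, 777 (1935).
\bibitem{bell} J.~S.~Bell, Physics \textbf{1}, 195 (1964).
\bibitem{bkp} J.~Barrett, A.~Kent and S.~Pironio, Phys. Rev. Lett. \textbf{97}, 170409 (2006).
\bibitem{cr08} R.~Colbeck and R.~Renner, Phys. Rev. Lett. \textbf{101}, 050403 (2008).
\bibitem{cr11} R.~Colbeck and R.~Renner, Nature Commun. \textbf{2}, 411 (2011); see also arXiv:1208.4123.
\bibitem{epr2} A.~C.~Elitzur, S.~Popescu and D.~Rohrlich, Phys. Lett. A \textbf{162}, 25 (1992).
\bibitem{gr} G.~C.~Ghirardi and R.~Romano, Phys. Rev. Lett. \textbf{110}, 170404 (2013); arXiv:1301.2695.
\bibitem{hoeffding} W.~Hoeffding, J. Amer. Statist. Assoc. \textbf{58}, 13 (1963).
\bibitem{ladder} D.~Boschi, S.~Branca, F.~De Martini and L.~Hardy, Phys. Rev. Lett. \textbf{79}, 2755 (1997).
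\bibitem{bc} S.~L.~Braunstein and C.~M.~Caves, Ann. Phys. \textbf{202}, 22 (1990).
\bibitem{odonnell} R.~O'Donnell, \emph{Analysis of Boolean Functions} (Cambridge University Press, 2014).
\bibitem{ag} R.~Ahlswede and P.~G\'acs, Ann. Probab. \textbf{4}, 925 (1976).
\bibitem{winter} A.~Winter, Commun. Math. Phys. \textbf{244}, 157 (2004); see also A.~Winter and S.~Massar, arXiv:quant-ph/0012128.
\bibitem{aw} R.~Ahlswede and A.~Winter, IEEE Trans. Inf. Theory \textbf{48}, 569 (2002).
\bibitem{tropp} J.~A.~Tropp, Found. Comput. Math. \textbf{12}, 389 (2012).
\bibitem{ff} L.~R.~Ford and D.~R.~Fulkerson, Canad. J. Math. \textbf{8}, 399 (1956).
\bibitem{nc} M.~A.~Nielsen and I.~L.~Chuang, \emph{Quantum Computation and Quantum Information} (Cambridge University Press, 2000).
\bibitem{bcp} T.~Baumgratz, M.~Cramer and M.~B.~Plenio, Phys. Rev. Lett. \textbf{113}, 140401 (2014).
\bibitem{bbps} C.~H.~Bennett, H.~J.~Bernstein, S.~Popescu and B.~Schumacher, Phys. Rev. A \textbf{53}, 2046 (1996).
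\bibitem{landsman} K.~Landsman, On the Colbeck--Renner theorem, arXiv:1509.08498.
\bibitem{leegwater} G.~Leegwater, An impossibility theorem for Parameter Independent hidden variable theories, arXiv:1705.08341.
\bibitem{hermens} R.~Hermens, Stud. Hist. Phil. Mod. Phys. \textbf{72}, 121 (2020).
\bibitem{dsg} F.~Del Santo and N.~Gisin, Quantum foundations beyond Bell's theorem: a topical review, arXiv:2610.37854.
\bibitem{scarani} V.~Scarani, Phys. Rev. A \textbf{77}, 042112 (2008).
\bibitem{pbg} S.~Portmann, C.~Branciard and N.~Gisin, Phys. Rev. A \textbf{86}, 012104 (2012).
\bibitem{rlkaa} M.~J.~Renner, E.~P.~Lobo, A.~Konderak, R.~Augusiak and A.~Ac\'in, All pure entangled states can lead to fully nonlocal correlations, arXiv:2604.26605.
\bibitem{leg} C.~T.~Li and A.~El Gamal, IEEE Trans. Inf. Theory \textbf{64}, 6967 (2018).
\end{thebibliography}

\end{document}
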